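\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oV}{\bar{\mathcal{V}}}
\newcommand{\oL}{\bar{\mathcal{L}}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
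\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Equivariant volume minimization\\ without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Chi Li says that a $\bQ$-Fano variety $V$ is K-semistable exactly when $\ord_V$ has the least normalized volume among the $\bC^*$-invariant valuations centered at the vertex of an anticanonical cone over $V$. We give a short proof that uses no minimal model program, special test configurations, Ding stability or multiplier ideals. The main step bounds the CM weights of the test configurations obtained by truncating the filtration of a divisor. It consists of a dimension count, a Jacobian determinant and the divergence of the harmonic series. The valuative criterion of Fujita and Li for K-semistability is proved along the way.
\end{abstract}

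\tableofcontents

\section{Introduction}

There are two ways to probe a Fano variety $V$: by degenerations and by valuations. The first leads to K-stability, as defined by Tian and Donaldson \cite{Tia97,Don02}. The second, applied to the vertex of a cone over $V$, leads to the minimization of normalized volumes. Li proved in \cite{Li17} that K-semistability is equivalent to the equivariant form of this minimization (Theorem \ref{main} below). The difficulty is that the filtration of a valuation need not be finitely generated, so there may be no test configuration to which the hypothesis of K-semistability can be applied.

Li's proof gets around this with Fujita's theorem on filtrations of Ding semistable varieties \cite{Fuj18} and the equivalence of Ding and K-semistability \cite{BBJ21,Fuj19}. For the converse it uses the reduction to special test configurations \cite{LX14}. Both directions thus depend on the minimal model program. After work of Li and Liu \cite{LL19}, Li and Xu \cite{LX20} found another proof, which also covers non-invariant valuations; see the survey \cite{Xu21}. They approximate valuations by Koll\'ar components, which are again produced by the minimal model program. One can also deduce the theorem quickly from the valuative criterion of \cite{Fuj19,Li17}, but that criterion contains the same difficulty.

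A different route opened recently. Trusiani \cite{Tru26}, with an appendix by Boucksom, showed on smooth varieties that the non-Archimedean entropy can be approximated by that of test configurations, as conjectured by Boucksom and Jonsson (see \cite{BJ23}). He uses Jacobian ideals to bound the discrepancies of the Rees valuations of an ideal in terms of its multiplier ideal. He concludes with a uniform comparison between base ideals and asymptotic multiplier ideals, and with the orthogonality theorem of \cite{BDPP13,BFJ09}. Fang, Han and Xia \cite{FHX26} carry Boucksom's argument over to klt varieties, as an application of the envelope property of non-Archimedean pluripotential theory.

Our proof is closest to \cite{Tru26}, and the idea of controlling discrepancies by a Jacobian and an orthogonality property belongs to that paper. The simplification comes from the choice of vector fields. Given a divisor $F$ over $V$, let $(\cV_m,\cL_m)$ be the test configuration generated by the filtration of $F$ in degrees at most $m$. We differentiate along vector fields that are logarithmic for $F$. After clearing one denominator, of some degree $k$, they act on the section ring of $V$, however singular $V$ is, and respect the filtration. So the derivatives of the generators of $\cV_m$ are among the generators of $\cV_{m+k}$. The main error in the CM weight is then about $m$ times the volume gained between steps $m$ and $m+k$. These gains are summable, so the error tends to zero along a subsequence.

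Besides resolution of singularities and basic intersection theory, we use only the asymptotic counting results of \cite{LM09,BC11} that are recalled in Section \ref{sec-pre}. Both of those papers are also inputs to \cite{Li17}. No theorem about K-stability is quoted. The steps outside the main estimate are known in substance; we prove them here and name their sources as they occur.

\section{Preliminaries}\label{sec-pre}

We work over $\bC$. Throughout, $V$ is a $\bQ$-Fano variety, that is, a projective klt variety with $-K_V$ ample. Its dimension is $d\ge1$, and $n=d+1$. We let $L$ be an ample Cartier divisor with $-K_V\sim_\bQ rL$, and put
\[
R=\bigoplus_{m\ge0}R_m=\bigoplus_{m\ge 0}H^0(V,mL),\qquad N_m=\dim R_m,\qquad X=C(V,L)=\operatorname{Spec}R.
\]
The cone $X$ is klt of dimension $n$. Its vertex is $o$, and the grading gives it a $\bC^*$-action. The valuation $\ord_V$ sends $f\in R$ to the lowest degree occurring in $f$.

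\subsection{Valuations and normalized volumes}

Let $\Val_{X,o}$ be the set of real valuations centered at $o$. The log discrepancy of $u\in\Val_{X,o}$ is
\begin{equation}\label{eq-A}
A_X(u)=\sup_{(Y,\sum D_i)}\ \sum_i u(D_i)A_X(\ord_{D_i}),
\end{equation}
where $(Y,\sum D_i)$ runs over the log resolutions of $X$ and $A_X(\ord_{D})=1+\ord_D(K_{Y/X})$. The supremum is attained at any resolution on which $u$ is monomial \cite{JM12,BFFU15}. With $\fa_p(u)=\{f\in R: u(f)\ge p\}$, one has
\begin{equation}\label{eq-mult}
\vol(u):=\lim_{p\to\infty}\frac{\dim R/\fa_p(u)}{p^n/n!}=\lim_{p\to\infty}\frac{\mult(\fa_p(u))}{p^n}
\end{equation}
by \cite[Theorem 3.8]{LM09}, where $\mult$ is the Hilbert--Samuel multiplicity. The normalized volume is $\hvol(u)=A_X(u)^n\vol(u)$, and it is $+\infty$ if $A_X(u)=+\infty$.

We use two standard facts about valuations. The restriction of a divisorial valuation to a subfield containing $\bC$ is divisorial or trivial, by Abhyankar's inequality (cf.\ \cite[Lemma 4.1]{BHJ17}). Also, the value of a $\bC^*$-invariant valuation $u$ on a sum of eigenvectors of distinct weights is the minimum of its values on the summands, because the subspaces $\{u\ge\lambda\}$ are invariant.

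\subsection{Divisors over $V$ and graded linear series}\label{sec-div}

Let $v=q\cdot\ord_F$, where $q\in\bQ_{\ge0}$ and $F$ is a prime divisor on a resolution $V'\to V$. We allow $q=0$, the trivial valuation. Put $A_V(v)=q(1+\ord_F K_{V'/V})$. Let $\zeta$ be a local generator of $L$ at the center of $F$ on $V$. For a rational section $f$ of $kL$, $k\in\bZ$, put $v(f)=v(f/\zeta^k)$.

Fix an isomorphism $\cO(\kappa K_V)\cong\cO(-\kappa rL)$, with $\kappa$ sufficiently divisible. If $\eta$ is a nonzero rational $d$-form on $V$, then $\eta^\kappa$ is a rational section of $-\kappa rL$, and we put $v(\eta)=v(\eta^\kappa)/\kappa$. Choose local coordinates $y_1,\dots,y_d\in\bC(V)$ at a general point of $F$, with $F=\{y_1=0\}$, and write $\dlog y=\dd y/y$. The form
\begin{equation}\label{eq-eta}
\eta_F=\dlog y_1\wedge\dots\wedge\dlog y_d\qquad\text{satisfies}\qquad v(\eta_F)=-A_V(v),
\end{equation}
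because it has a simple pole along $F$.

Let $\cF^\lambda R_m=\{s\in R_m:v(s)\ge\lambda\}$, and let $\lambda_{m,1},\dots,\lambda_{m,N_m}$ be the values of $v$ on a basis compatible with this filtration. They lie in $[0,Cm]$ for some integer $C$, as one sees by taking degrees of divisors on $V'$. By \cite{BC11} (see also \cite[Theorem 5.3, Corollary 5.4]{BHJ17}), the measures $\nu_m=N_m^{-1}\sum_j\delta_{\lambda_{m,j}/m}$ converge weakly to a probability measure $\nu$ on $[0,C]$. Set
\[
S(v)=\int x\,\dd\nu(x)=\lim_{m\to\infty}\frac{1}{mN_m}\sum_j\lambda_{m,j},\qquad \beta(v)=A_V(v)-rS(v).
\]
Then $\beta(v)=q\,\beta(\ord_F)$. The number $\beta(\ord_F)$ is called $\Theta_V(F)$ in \cite{Li17}.

We also need Fujita approximation in the following form.

\begin{thm}[{\cite[Theorems 2.13 and 3.5]{LM09}}]\label{thm-LM}
Let $W=\bigoplus W_p$ be a graded linear series of a line bundle on an integral projective variety of dimension $a$. Put $\vol(W)=\limsup_p a!\dim W_p/p^a$, and let $W_p^j$ be the image of $\operatorname{Sym}^jW_p$ in $W_{jp}$. Suppose that $W_p$ defines a map birational onto its image for all $p\gg0$. Then the $\limsup$ is a limit, and
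\[
\vol(W)=\lim_{p\to\infty}\lim_{j\to\infty}\frac{\dim W_p^j}{(jp)^a/a!}.
\]
\end{thm}

\subsection{K-semistability}

\begin{defn}
A normal test configuration $(\cV,\cL)$ of $(V,L)$ consists of a normal variety $\cV$ with a flat projective $\bC^*$-equivariant morphism $t:\cV\to\bC$, a relatively ample equivariant $\bQ$-line bundle $\cL$, and an equivariant identification with $(V,L)\times\bC^*$ over $\bC^*$. Gluing it to $(V,L)\times(\bP^1\setminus0)$ gives $(\oV,\oL)\to\bP^1$. Its CM weight is
\begin{equation}\label{eq-CMdef}
\CM(\cV,\cL)=\frac{\oL^d\cdot(K_{\oV/\bP^1}+r\oL)}{L^d}-\frac{r\,\oL^n}{nL^d}.
\end{equation}
$V$ is K-semistable if $\CM(\cV,\cL)\ge0$ for all normal test configurations.
\end{defn}

Formula \eqref{eq-CMdef} is a rearrangement of the one used in \cite{Li17}. It is unchanged when $L$ and $\cL$ are multiplied by the same positive rational number, so K-semistability does not depend on $L$.

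\section{Statement of the results}

\begin{thm}[Li \cite{Li17}]\label{main}
For a $\bQ$-Fano variety $V$, the following are equivalent.
\begin{enumerate}
\item $V$ is K-semistable.
\item For some $r\in\bQ_{>0}$ and some Cartier divisor $L\sim_\bQ-r^{-1}K_V$, the valuation $\ord_V$ minimizes $\hvol$ among the $\bC^*$-invariant real valuations centered at the vertex of $C(V,L)$.
\item The same holds for every such $r$ and $L$.
\end{enumerate}
\end{thm}

We prove $(1)\Rightarrow(3)$ in Section \ref{sec-K2V} and $(2)\Rightarrow(1)$ in Section \ref{sec-V2K}; the implication $(3)\Rightarrow(2)$ is clear. Both proofs pass through the condition that $\beta(\ord_F)\ge0$ for all $F$. The following estimate is what replaces the minimal model program.

\begin{prop}\label{prop-key}
Let $v=q\cdot\ord_F$ with $q\in\bZ_{>0}$. There are normal test configurations $(\cV_m,\cL_m)$ of $(V,L)$ such that
\[
\liminf_{m\to\infty}\CM(\cV_m,\cL_m)\le\beta(v)+1.
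\]
\end{prop}

The term $1$ accounts for multiple components of the central fibre. It does no harm, because we may let $q$ grow.

\section{K-semistability implies volume minimization}\label{sec-K2V}

\begin{thm}\label{thm-K2V}
If $V$ is K-semistable, then $\hvol(u)\ge\hvol(\ord_V)$ for every $\bC^*$-invariant $u\in\Val_{X,o}$.
\end{thm}

Sections \ref{sec-CM}--\ref{sec-jac} prove Proposition \ref{prop-key}. We then pass to the cone.

\subsection{A formula for the CM weight}\label{sec-CM}

Let $(\cV,\cL)$ be a normal test configuration with central fibre $\cV_0=\sum_Eb_EE$. The numbers
\[
\mu_E=b_E\,(\oL^d\cdot E)/L^d
\]
are positive and add up to $1$. A nonzero rational section $f$ of $kL$ pulls back to $V\times\bC^*$, and so gives a rational section of the $\bQ$-line bundle $k\cL$. Let $w_E(f)\in\bQ$ be its order along $E$, divided by $b_E$. For a nonzero rational $d$-form $\eta$ on $V$, put
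\[
w_E(\eta)=\frac{w_E(\eta^\kappa)}{\kappa},\qquad a_E(\eta)=\frac{1+\ord_E(\eta\wedge\dlog t)}{b_E}.
\]
In the second expression the order is that of a top form on $\cV$. Multiplying $\eta$ by $f\in\bC(V)^*$ adds $w_E(f)$ to both numbers, so $a_E(\eta)-w_E(\eta)$ does not depend on $\eta$. The first part of the next lemma is a version of the Chen--Tian formula of \cite{BHJ17}.

\begin{lem}\label{lem-CM}
\begin{enumerate}
\item We have
\begin{equation}\label{eq-CM}
\CM(\cV,\cL)=\sum_E\mu_E\Big(a_E(\eta)-w_E(\eta)+1-\frac1{b_E}\Big)-\frac{r\,\oL^n}{nL^d}.
\end{equation}
\item Let $f_1,\dots,f_d\in\bC(V)^*$ and $\lambda_1,\dots,\lambda_d\in\bZ$. If the functions $z_j=t^{\lambda_j}f_j$ restrict to algebraically independent functions on $E$, then $\dlog f_1\wedge\dots\wedge\dlog f_d$ is nonzero and $a_E(\dlog f_1\wedge\dots\wedge\dlog f_d)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The form $\eta$ gives rational sections of $K_{\oV/\bP^1}$ and of $-r\oL$, whose divisors agree away from $\cV_0$. Their orders along $E$ are $\ord_E(\eta\wedge\dd t)=b_Ea_E(\eta)+b_E-1$ and $b_Ew_E(\eta)$. The difference of the two divisors represents $K_{\oV/\bP^1}+r\oL$. Substitute it in \eqref{eq-CMdef}.

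(2) At a general point of $E$, the $z_j$ and a local equation $x$ of $E$ are coordinates, and $t$ is a unit times $x^{b_E}$. Hence $\dlog z_1\wedge\dots\wedge\dlog z_d\wedge\dlog t$ has a pole of order exactly one along $E$. This form does not change if each $z_j$ is replaced by $f_j$.
\end{proof}

\subsection{Test configurations generated in bounded degree}

Until the end of Section \ref{sec-jac}, fix $v=q\cdot\ord_F$ with $q\in\bZ_{>0}$. The spaces
\[
W_p=\bigoplus_{\lambda\in\bZ_{\ge0}}t^{-\lambda}\cF^\lambda R_p
\]
form a graded linear series $W$ of $L\boxtimes\cO(C)$ on $V\times\bP^1$. For $p\gg0$, the space $W_p$ contains the very ample system $R_p$ and an element $t^{-1}s\ne0$, so it defines a birational map. Since $\dim W_p=\sum_j(\lambda_{p,j}+1)$,
\begin{equation}\label{eq-volW}
\vol(W)=nL^dS(v).
\end{equation}

Let $m\gg0$ and $l=m!$. Let $U_m\subset W_l$ be the degree $l$ part of the algebra generated by $W_1,\dots,W_m$. It is spanned by \emph{monomials} $\prod_it^{-\lambda_i}s_i$, where the $s_i\in R$ are homogeneous, $1\le\deg s_i\le m$ and $0\le\lambda_i\le v(s_i)$. Since $U_m\supset R_m^{l/m}$, the system $U_m$ embeds $V\times(\bP^1\setminus0)$ as a closed subvariety of $\bP(U_m)\times(\bP^1\setminus 0)$. Let $\oV_m$ be the normalization of its closure in $\bP(U_m)\times\bP^1$, and let $\oL_m$ be the pull-back of $\frac1l\cO_{\bP(U_m)}(1)$. This is the compactification of a normal test configuration $(\cV_m,\cL_m)$. The sections $U_m$ generate $l\oL_m$, so $\oL_m$ is nef.

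Let $E$ be a component of the central fibre of $\cV_m$, or of a normal model dominating $\cV_m$ and equipped with the pull-back of $\cL_m$. Then:
\begin{itemize}
\item[(a)] $w_E(s)\ge v(s)$ for every nonzero homogeneous $s\in R$ of degree at most $m$;
\item[(b)] if a monomial $\prod_i t^{-\lambda_i}s_i\in U_m$ does not vanish along $E$, then $w_E(s_i)=v(s_i)$ for all $i$.
\end{itemize}
Indeed, (a) is trivial for constants, and otherwise holds because a power of $t^{-v(s)}s$ lies in $U_m$. In (b) we have $\sum_i(w_E(s_i)-\lambda_i)=0$, while $w_E(s_i)\ge v(s_i)\ge\lambda_i$.

\begin{lem}\label{lem-vol}
We have $0\le\oL_m^n\le\vol(W)$ and $\lim_m\oL_m^n=\vol(W)$. Let $Z\subset V$ be a prime divisor, let $W|_Z$ be the restriction of $W$ to $Z\times\bP^1$, and let $\cZ_m\subset\oV_m$ be the closure of $Z\times\bC^*$. Then
\[
\liminf_{m\to\infty}\ \oL_m^d\cdot\cZ_m\ge\vol(W|_Z).
\]
\end{lem}

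\begin{proof}
The system $U_m\supset W_m^{l/m}$ defines a birational morphism from $\oV_m$ onto its image. Hence $\oL_m^n=\lim_j n!\dim U_m^j/(jl)^n\le\vol(W)$. If $p\le m$ and $j$ is divisible by $l$, then $W_p^j\subset H^0(\oV_m,jp\oL_m)$. Asymptotic Riemann--Roch on $\oV_m$ and on $\cZ_m$ gives
\[
\oL_m^n\ge\lim_j\frac{\dim W_p^j}{(jp)^n/n!},\qquad \oL_m^d\cdot\cZ_m\ge\lim_j\frac{\dim (W_p|_Z)^j}{(jp)^d/d!}.
\]
Now let $m\to\infty$, then $p\to\infty$, and apply Theorem \ref{thm-LM}. Its hypothesis holds for $W|_Z$ if $Z$ is not the center of $v$, because for $p\gg0$ some $s\in R_p$ vanishes on the center but not on $Z$, and $t^{-1}s\in W_p$. If $Z$ is the center, then $W_p|_Z=R_p|_Z$ has dimension $O(p^{d-1})$, so $\vol(W|_Z)=0$ and the claim follows from nefness.
\end{proof}

The next lemma measures the failure of (a) in degrees a little above $m$.

\begin{lem}\label{lem-eps}
Let $k\ge1$. There are numbers $\epsilon_E\ge0$, indexed by the components of the central fibre of $\cV_m$, such that
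\[
\sum_E\mu_E\epsilon_E\le\frac{\oL_{m+k}^n-\oL_m^n}{L^d}
\]
and $w_E(s)\ge v(s)-(m+k)\epsilon_E$ for all nonzero homogeneous $s\in R$ of degree at most $m+k$.
\end{lem}

\begin{proof}
Pull back to the normalized graph of $\oV_m\dashrightarrow\oV_{m+k}$. There $\oL_{m+k}=\oL_m+D$, where $D=\sum_Gb_G\epsilon_GG$ is supported on the central fibre. If $w_G$ is computed with $\cL_m$, then (a) for $\cV_{m+k}$ reads
\[
w_G(s)+\epsilon_G\deg s\ge v(s)\qquad\text{for }\deg s\le m+k.
\]
Some monomial of $U_m$ does not vanish along $G$. Taking for $s$ one of its factors and using (b), we get $\epsilon_G\ge0$. This proves the last assertion. Since $D$ is effective and both bundles are nef,
\[
\oL_{m+k}^n-\oL_m^n=\sum_{i=0}^dD\cdot\oL_m^i\cdot\oL_{m+k}^{d-i}\ge D\cdot\oL_m^d=L^d\sum_E\mu_E\epsilon_E,
\]
where the last step is the projection formula.
\end{proof}

\subsection{Average orders of vanishing}

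Write $I_m(f)=\sum_E\mu_Ew_E(f)$, the sum being over the components of the central fibre of $\cV_m$. The following lemma plays the role of the orthogonality theorem of \cite{BDPP13,BFJ09}. Here it comes from a dimension count.

\begin{lem}\label{lem-avg}
For every nonzero rational section $f$ of $kL$, $k\in\bZ$, we have $\lim_mI_m(f)=v(f)$.
\end{lem}

\begin{proof}
Both $I_m$ and $v$ turn products into sums, and $f$ is a quotient of homogeneous elements of $R$ of positive degree. So we may assume $f\in R_k$ with $k>0$. By (a), $I_m(f)\ge v(f)$ for $m\ge k$.

We may also assume that $f$ has reduced divisor. Indeed, let $g$ be a general section of large degree vanishing on the support of $\operatorname{div}(f)$. Its divisor is reduced by Bertini's theorem, and $g^a=ff'$ for some $a>0$ and $f'\in R$. Applying (a) to $f'$ gives $0\le I_m(f)-v(f)\le a(I_m(g)-v(g))$ for $m\gg0$.

So let $\operatorname{div}(f)=\sum_iZ_i$ with distinct prime divisors $Z_i$. As $V$ is normal, a section vanishing on every $Z_i$ is divisible by $f$. The kernel of $W_p\to\bigoplus_iW_p|_{Z_i}$ is therefore $\bigoplus_{\lambda\ge0}t^{-\lambda}f\,\cF^{\lambda-v(f)}R_{p-k}$, which has dimension $\dim W_{p-k}+v(f)N_{p-k}$. Thus
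\[
\dim W_p-\dim W_{p-k}\le v(f)N_{p-k}+\sum_i\dim W_p|_{Z_i}.
\]
Sum over $k\le p\le P$, divide by $P^n/n!$ and let $P\to\infty$. The left side telescopes, and we get
\[
k\vol(W)\le v(f)L^d+\sum_i\vol(W|_{Z_i}).
\]
On the other hand, the divisor of $f$ as a section of $k\oL_m$ is $\sum_i\cZ_{i,m}+\sum_Eb_Ew_E(f)E$. Intersecting it with $\oL_m^d$ gives
\[
k\,\oL_m^n=I_m(f)L^d+\sum_i\oL_m^d\cdot\cZ_{i,m}.
\]
By Lemma \ref{lem-vol}, the last two displays imply $\limsup_mI_m(f)\le v(f)$.
\end{proof}

\subsection{A Jacobian estimate}\label{sec-jac}

Take $y_1,\dots,y_d$ and $\zeta$ as in Section \ref{sec-div}. The derivations $\theta_i=y_i\,\partial/\partial y_i$ of $\bC(V)$ satisfy $v(\theta_if)\ge v(f)$, as one sees by writing $f$ as a power of $y_1$ times a unit of $\cO_{V',F}$. Extend them to $\bC(V)[\zeta]\supset R$ by $\theta_i\zeta=0$. Choose a common denominator $0\ne h\in R_k$, $k\ge1$, for the images under $\theta_1,\dots,\theta_d$ of a finite set of homogeneous generators of $R$. By the Leibniz rule,
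\begin{equation}\label{eq-theta}
h\theta_is\in R_{j+k}\quad\text{and}\quad v(h\theta_is)\ge v(h)+v(s)\qquad\text{for all }j\text{ and all }s\in R_j.
\end{equation}
The point is that $h$ and $k$ do not depend on $m$. Let $\epsilon_E$ be given by Lemma \ref{lem-eps} for this $k$.

\begin{lem}\label{lem-jac}
For every component $E$ of the central fibre of $\cV_m$,
\[
a_E(\eta_F)\le d\cdot\gamma_E,\qquad\text{where }\gamma_E=w_E(h)-v(h)+(m+k)\epsilon_E.
\]
\end{lem}

\begin{proof}
Let $s$ be homogeneous of degree at most $m$, with $w_E(s)=v(s)$. By \eqref{eq-theta} and Lemma \ref{lem-eps}, we have $w_E(h\theta_is)\ge v(h)+v(s)-(m+k)\epsilon_E$, with the convention $w_E(0)=+\infty$. In other words,
\begin{equation}\label{eq-log}
w_E(\theta_is/s)\ge-\gamma_E.
\end{equation}
The morphism $E\to\bP(U_m)$ is finite, so its image has dimension $d$. Hence there are monomials $M_0,\dots,M_d\in U_m$, none vanishing along $E$, such that the ratios $M_j/M_0$, $1\le j\le d$, are algebraically independent on $E$. Write $M_j/M_0=t^{\lambda_j}f_j$ with $f_j\in\bC(V)$. By (b), $f_j$ is a quotient of products of sections to which \eqref{eq-log} applies. Logarithmic derivatives are additive, so $w_E(\theta_if_j/f_j)\ge-\gamma_E$. The determinant $J=\det(\theta_if_j/f_j)_{1\le i,j\le d}$ therefore has $w_E(J)\ge-d\cdot\gamma_E$. Finally,
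\[
\dlog f_1\wedge\dots\wedge\dlog f_d=J\,\eta_F,
\]
so $w_E(J)+a_E(\eta_F)=0$ by Lemma \ref{lem-CM}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Use \eqref{eq-CM} with $\eta=\eta_F$, and then Lemmas \ref{lem-jac} and \ref{lem-eps}:
\[
\CM(\cV_m,\cL_m)\le\Big(1-I_m(\eta_F)-\frac{r\,\oL_m^n}{nL^d}\Big)+d\,\big(I_m(h)-v(h)\big)+\frac{d}{L^d}\,(m+k)\big(\oL_{m+k}^n-\oL_m^n\big).
\]
By Lemma \ref{lem-avg} applied to $\eta_F^\kappa$, and by \eqref{eq-eta}, we have $I_m(\eta_F)\to-A_V(v)$. Together with Lemma \ref{lem-vol} and \eqref{eq-volW}, this shows that the first term tends to $1+\beta(v)$. The second term tends to $0$ by Lemma \ref{lem-avg}. The differences $\oL_{m+k}^n-\oL_m^n$ are nonnegative by Lemma \ref{lem-eps}, and their sum over $m$ telescopes to at most $k\vol(W)$. Since $\sum_m1/(m+k)$ diverges, the third term has lower limit $0$.
\end{proof}

\begin{cor}\label{cor-beta}
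If $V$ is K-semistable, then $\beta(\ord_F)\ge0$ for every prime divisor $F$ over $V$.
\end{cor}

\begin{proof}
Proposition \ref{prop-key} gives $q\,\beta(\ord_F)+1\ge0$ for every integer $q>0$.
\end{proof}

\subsection{A volume formula on the cone}

Let $v=q\cdot\ord_F$ with $q\in\bQ_{\ge0}$, let $\nu$ be its measure, and let $c>0$. The formula
\[
u_{v,c}\Big(\sum_mf_m\Big)=\min_m\,\big(v(f_m)+cm\big),\qquad f_m\in R_m,
\]
defines a $\bC^*$-invariant valuation in $\Val_{X,o}$. For $q=0$ and $c=1$ it is $\ord_V$. The next lemma, and the use we make of its convexity and of its first variation, are due to Li \cite{Li17}.

\begin{lem}\label{lem-cone}
We have
\begin{equation}\label{eq-hvol}
\hvol(u_{v,c})=L^d\,\big(rc+A_V(v)\big)^n\int\frac{\dd\nu(x)}{(c+x)^n}.
\end{equation}
In particular, $\hvol(\ord_V)=r^nL^d$.
\end{lem}

\begin{proof}
The total space of $L^{-1}$ over $V'$ is a resolution of $X$, with fibre coordinate $\zeta$. On it $u_{v,c}$ is monomial, with weight $c$ along the zero section and weight $q$ along the preimage of $F$. Let $\omega^\kappa$ be the local generator of $\kappa K_V$ corresponding to $\zeta^{-\kappa r}$. The expression $(\zeta^r\omega\wedge\dlog\zeta)^\kappa$ does not depend on the local generator $\zeta$, and it generates $\kappa K_X$ on $X\setminus o$, hence on $X$. Reading off its orders, we find that the two divisors have log discrepancies $r$ and $A_V(\ord_F)$. So $A_X(u_{v,c})=rc+A_V(v)$.

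Next, counting the elements of compatible bases,
\[
\dim R/\fa_p(u_{v,c})=1+\sum_{1\le m<p/c}N_m\,\nu_m\big([0,p/m-c)\big).
\]
Write the sum as an integral in $y$, with $m=\lceil py\rceil$. We have $N_m\sim L^dm^d/d!$, and $\nu$ has at most countably many atoms. Dominated convergence and Fubini's theorem give
\[
\vol(u_{v,c})=nL^d\int_0^{1/c}y^d\,\nu\big([0,1/y-c)\big)\,\dd y=L^d\int\frac{\dd\nu(x)}{(c+x)^n}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm-K2V}}

Suppose first that $u$ is divisorial. Its restriction to $\bC(V)$ is some $v=q\cdot\ord_F$ with $q\ge0$, and we may scale $u$ so that $q$ is rational. By invariance $u=u_{v,c}$ with $c=u(\zeta)$. Here $c>0$, because $u$ is centered at $o$ and $v(s)=0$ for some $s$ of positive degree. By Corollary \ref{cor-beta}, $A_V(v)\ge rS(v)$. Jensen's inequality in \eqref{eq-hvol} now gives
\[
\hvol(u)\ge L^d\Big(\frac{rc+A_V(v)}{c+S(v)}\Big)^n\ge r^nL^d.
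\]

The general case reduces to this one by an argument of Liu \cite{Liu18}. We may assume $A_X(u)<\infty$. The ideal $\fa=\fa_p(u)$ is homogeneous and cosupported at $o$. Take a $\bC^*$-equivariant log resolution $Y$ of $(X,\fa)$, and write $\fa\cdot\cO_Y=\cO_Y(-\sum_ik_iD_i)$ with $k_i>0$. Each $\ord_{D_i}$ is invariant and centered at $o$. Number the divisors so that $\tau=A_X(\ord_{D_1})/k_1$ is the least of the ratios $A_X(\ord_{D_i})/k_i$. By \eqref{eq-A},
\[
A_X(u)\ge\tau\sum_ik_iu(D_i)=\tau\,u(\fa)\ge\tau p.
\]
Also $\fa^j\subset\fa_{jk_1}(\ord_{D_1})$ for all $j$, so $k_1^n\vol(\ord_{D_1})\le\mult(\fa)$. By the divisorial case,
\[
r^nL^d\le\hvol(\ord_{D_1})\le\tau^n\mult(\fa)\le A_X(u)^n\,\frac{\mult(\fa_p(u))}{p^n}.
\]
The right side tends to $\hvol(u)$ as $p\to\infty$, by \eqref{eq-mult}. \qed

\section{Volume minimization implies K-semistability}\label{sec-V2K}

\begin{thm}\label{thm-V2K}
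If $\hvol(u)\ge\hvol(\ord_V)$ for every $\bC^*$-invariant $u\in\Val_{X,o}$, then $V$ is K-semistable.
\end{thm}

We treat all normal test configurations at once, by a second use of Lemma \ref{lem-CM}.

\subsection{A lower bound for the CM weight}

The following inequality is known in the non-Archimedean formalism; see \cite{BHJ17,BJ23}.

\begin{prop}\label{prop-low}
Let $(\cV,\cL)$ be a normal test configuration, and let $v_E$ be the restriction of $w_E$ to $\bC(V)$. Then
\[
\CM(\cV,\cL)\ge\sum_E\mu_E\,\beta(v_E).
\]
\end{prop}

\begin{proof}
Fix $E$ and write $v_E=q\cdot\ord_F$ with $q\in\bQ_{\ge0}$; if $v_E$ is trivial, any $F$ will do. Take $y_i$ and $\zeta$ as in Section \ref{sec-div}, and put $c_E=w_E(\zeta)$. Then $w_E(f)=v_E(f)+kc_E$ for rational sections $f$ of $kL$.

Every nonzero polynomial in $t^{-qb_E}y_1^{b_E},y_2,\dots,y_d$ has order $0$ along $E$. This is clear if $q=0$. If $q>0$, it follows from the invariance of $\ord_E$, because $y_2,\dots,y_d$ are algebraically independent on $F$. So $a_E(\eta_F)=0$ by Lemma \ref{lem-CM}(2). Hence, by \eqref{eq-eta}, for any $\eta$,
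\begin{equation}\label{eq-aw}
a_E(\eta)-w_E(\eta)=-w_E(\eta_F)=A_V(v_E)+rc_E.
\end{equation}

Adding a multiple of $\cV_0$ to $\cL$ changes neither the CM weight nor $\mu_E$ and $v_E$. So we may assume that $\oL$ is ample and that all $c_E\ge0$. For divisible $m$, the invariant subspace $H^0(\oV,m\oL)\subset R_m[t^{-1}]$ is spanned by elements $t^{-\lambda}s$, and these satisfy $0\le\lambda\le w_E(s)=v_E(s)+mc_E$. Its dimension is thus at most $\sum_j(\lambda_{m,j}+mc_E+1)$, where the $\lambda_{m,j}$ are those of $v_E$. Letting $m\to\infty$ gives
\begin{equation}\label{eq-en}
\frac{\oL^n}{nL^d}\le S(v_E)+c_E.
\end{equation}
By \eqref{eq-aw} and \eqref{eq-en}, $a_E(\eta)-w_E(\eta)-r\oL^n/(nL^d)\ge\beta(v_E)$ for each $E$. Average with the weights $\mu_E$, and use \eqref{eq-CM} and $b_E\ge1$.
\end{proof}

\subsection{Completion of the proofs of Theorems \ref{thm-V2K} and \ref{main}}

Let $v=q\cdot\ord_F$. Since $\nu$ has compact support, we can expand \eqref{eq-hvol} as $c\to\infty$:
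\[
\hvol(u_{v,c})=L^d\Big(r+\frac{A_V(v)}c\Big)^n\int\frac{\dd\nu(x)}{(1+x/c)^n}=\hvol(\ord_V)+\frac{n\,r^dL^d}{c}\,\beta(v)+O(c^{-2}).
\]
If $\ord_V$ is a minimizer among invariant valuations, it follows that $\beta(v)\ge0$ for all such $v$. By Proposition \ref{prop-low}, $V$ is K-semistable. This proves Theorem \ref{thm-V2K}.

The divisor $L$ was arbitrary in Theorems \ref{thm-K2V} and \ref{thm-V2K}. They therefore give $(1)\Rightarrow(3)$ and $(2)\Rightarrow(1)$, and Theorem \ref{main} is proved. \qed

\medskip

Corollary \ref{cor-beta} and Proposition \ref{prop-low} also prove the valuative criterion.

\begin{cor}[Fujita \cite{Fuj19}, Li \cite{Li17}]
A $\bQ$-Fano variety $V$ is K-semistable if and only if $\beta(\ord_F)\ge0$ for every prime divisor $F$ over $V$.
\end{cor}

\end{document}
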